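\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{\bf DENSITY ESTIMATES FOR VECTOR MINIMIZERS\\ BY SPLITTING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof of both density estimates of Alikakos and Fusco for
vector minimizers. The minimizer $u$ is split into $u\sin\theta$ and
$u\cos\theta$. The first piece is the competitor, and the Sobolev inequality is
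applied to the second. No barrier, polar form or distinction of cases is needed.
\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{system}
\Delta u-W_u(u)=0,\qquad u:D\subset\R^n\rightarrow\R^m,
\end{equation}
with $W\geq0$. We consider its bounded {\it minimal} solutions, that is, maps
whose energy
\begin{equation}\label{functional}
J_\Omega(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx
\end{equation}
cannot be lowered by a perturbation supported in a bounded set $\Omega\subset D$.
Throughout, $a$ is an isolated zero of $W$, as in phase transition models. The
volume not occupied by the phase $a$ is measured by
\[
V_R=\Le^n(B_R\cap\{|u-a|>\lambda\}),
\]
where $\Le^n$ is Lebesgue measure. For $m=1$, Caffarelli and C\'ordoba \cite{cc}
showed that if this volume is positive at unit scale, then it grows like $R^n$.
This is the estimate that turns $L^1$ convergence of diffuse interfaces into
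uniform convergence. Its vector version is due to Alikakos and Fusco \cite{af}.

\begin{theoremA}
Let $W$ satisfy {\rm(HA)} of Section \ref{secA}, let $u:\R^n\to\R^m$ be bounded
and minimal, and let $0<\lambda<{\rm dist}(a,\{W=0\}\setminus\{a\})$. Then
\[
V_1\geq\mu_0>0\quad\Rightarrow\quad V_R\geq CR^n\ \text{ for }R\geq1,
\qquad C=C(\mu_0,\lambda,\|u\|_{L^\infty})>0.
\]
\end{theoremA}

The proof in \cite{af} (see also \cite[Theorem 5.2]{afs} and \cite{agz}) writes
$u-a$ in polar form and compares its modulus with a radial barrier. Subquadratic
and quadratic wells require different barriers and different recursions. A
separate upper bound for the energy is needed, and large $\lambda$ is reached
only after small $\lambda$.

Our proof rests instead on the {\it splitting} (take $a=0$)
\[
v=u\sin\theta,\qquad w=u\cos\theta,
\]
where $\theta$ rises from $0$ to $\pi/2$ across the shell $B_{k+1}\setminus B_k$,
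and on the identity
\begin{equation}\label{ims}
|\nabla v|^2+|\nabla w|^2=|\nabla u|^2+|u|^2|\nabla\theta|^2 .
\end{equation}
By \eqref{ims}, $J(v)+J(w)$ exceeds $J(u)$ only by an integral over the shell,
in which no derivative of $u$ appears. By minimality, $J(v)\geq J(u)$. Hence the
shell integral bounds the whole energy of the compactly supported map $w$. This
single inequality yields both the recursion for the volume and the upper bound
for the energy.

The model is De Giorgi's argument for a set $E$ of least perimeter, which is cut
into $E\setminus B_r$ and $E\cap B_r$ (see Giusti \cite{g}). Identity \eqref{ims}
is the IMS localization formula from the theory of Schr\"odinger operators
\cite[Chapter 3]{cfks}. The use of the Sobolev inequality on the square of a
truncation, and of a difference inequality for volume plus potential energy,
comes from \cite{cc}, Valdinoci \cite{v} and \cite{af}. The closest earlier
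argument we know is in the appendix of Cesaroni, Muratov and Novaga \cite{cmn}.
They estimate averages of $u^2$ for scalar minimizers with a nondegenerate double
well, by means of a simple test function, the Modica--Mortola trick and the
Sobolev inequality. The idea of giving up the barrier for a plain cut-off should
be credited to them. What we add is the use of the complementary pair $(v,w)$,
which disposes of the cut-off in one identity, and the single condition \eqref{P}
below. That condition covers at once every well allowed in Theorem A, every
admissible $\lambda$, and targets of any dimension. For other scalar results see
Farina and Valdinoci \cite{fv} on quasiminimizers, and Dipierro, Farina and
Valdinoci \cite{dfv} and Savin and Zhang \cite{sz} on wells flatter than
quadratic. Such wells are outside the scope of Theorem A and of this note.

The second estimate of \cite{af} concerns maps $u(s,y)$, $(s,y)\in\R\times\R^{n-1}$,
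with a reflection symmetry. The role of $a$ is now played by a one-dimensional
connection $e(s)$ between two wells. With $\|\cdot\|$ the norm of $L^2(\R;\R^m)$
and $\B_R$ a ball in $\R^{n-1}$, put
\[
\mathcal V_R=\Le^{n-1}(\B_R\cap\{y:\|u(\cdot,y)-e\|>\lambda\}).
\]

\begin{theoremB}
Under {\rm(ha)}, {\rm(hb)}, {\rm(hc)} of Section \ref{secB} there is
$\lambda^*>0$ such that, for $0<\lambda<\lambda^*$,
\[
\mathcal V_1\geq\mu_0>0\quad\Rightarrow\quad
\mathcal V_R\geq CR^{n-1}\ \text{ for }R\geq1 .
\]
\end{theoremB}

Since \eqref{ims} holds in any Hilbert space, Theorem B needs no second argument.
It suffices to check \eqref{P} for the effective potential of \cite{af,af2}.

Part I contains the precise statement and the proof of Theorem A, and Part II does
the same for Theorem B. Apart from the calculus of Sobolev functions, the only
result we quote is the Sobolev inequality \eqref{sobolev}. For applications of
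the two theorems we refer to \cite{af}.

\bigskip
\centerline{\underline{\bf PART I}}

\section{Theorem A}\label{secA}
\subsection{Hypotheses and Statement}

\begin{description}
\item[(HA)] $W:\R^m\to[0,\infty)$ is continuous, of class $C^1$ away from $a$,
and $W(a)=0$. One of the following holds.

{\it Case $0<\alpha<2$.} There are $C^*,\rho_0>0$ with
$W_u(a+\rho\nu)\cdot\nu\geq C^*\rho^{\alpha-1}$ for $0<\rho\leq\rho_0$, $|\nu|=1$.

{\it Case $\alpha=2$.} $W$ is of class $C^2$ and $W_{uu}(a)$ is positive definite.

\item[(HB)] $D\subset\R^n$ is open, $n\geq1$, and $u\in W^{1,2}_{\rm loc}(D;\R^m)$
satisfies $|u-a|\leq M$ and
\[
J_\Omega(u)\leq J_\Omega(u+\psi)\qquad
\text{for all open }\Omega\subset\subset D\text{ and }\psi\in W^{1,2}_0(\Omega;\R^m).
\]
\end{description}
\underline{Note}: In \cite{af} it is also assumed that $W\in C^\alpha$ and that
$|\nabla u|<M$. We use neither assumption.

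\begin{theoremA}
Assume {\rm(HA)} and {\rm(HB)}. Let $\mu_0>0$ and
$0<\lambda<d_0={\rm dist}(a,\{W=0\}\setminus\{a\})$, where $d_0=\infty$ if $a$ is
the only zero. If
\[
\Le^n(B_1(x_0)\cap\{|u-a|>\lambda\})\geq\mu_0,
\]
then
\[
\Le^n(B_R(x_0)\cap\{|u-a|>\lambda\})\geq CR^n
\qquad\text{whenever }R\geq1\text{ and }B_R(x_0)\subset D.
\]
The constant $C>0$ depends only on $n$, $W$, $\mu_0$, $\lambda$ and $M$.
\end{theoremA}

\subsection{The Proof of Theorem A}

\noindent 1. \underline{The Condition on the Potential}

Translate so that $a=0$ and $x_0=0$, and let $\K=\{|z|\leq M\}$. All we need from
(HA) is a constant $\Lambda\geq2$ such that, for $z\in\K$ and $0\leq t\leq1$,
\begin{equation}\label{P}
|z|^2+W(tz)\leq
\begin{cases}
\Lambda&\text{always},\\
\Lambda W(z)&\text{if }|z|\leq\lambda.
\end{cases}
\end{equation}
The first bound holds by continuity. It implies the second on any set where $W$
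is bounded away from zero. As $\lambda<d_0$, it remains to consider $z$ near $0$.
In both cases of (HA) there is $c_0>0$ with
$\frac{d}{d\rho}W(\rho\nu)\geq c_0\rho$ for $|\nu|=1$ and small $\rho>0$. So for
small $z$ we have $W(tz)\leq W(z)$ and $\frac{c_0}{2}|z|^2\leq W(z)$, which proves
\eqref{P}.

Theorem A is therefore the case $H=\R^m$ of the following proposition. We allow a
general $H$ for use in Part II, at no cost to the proof.

\begin{proposition}\label{prop}
Let $(H,|\cdot|)$ be a separable real Hilbert space and $\K\subset H$ a convex set
containing $0$. Let $W:\K\to[0,\infty)$ be a Borel function that satisfies
$W(0)=0$ and \eqref{P}, with $\lambda>0$ and $\Lambda\geq2$. Let $R\geq1$, and let
$u\in W^{1,2}_{\rm loc}(B_R;H)$ take values in $\K$ and satisfy
\begin{equation}\label{min}
J_{B_r}(u)\leq J_{B_r}(\eta u)
\end{equation}
for all $r<R$ and all Lipschitz $\eta:\overline{B_r}\to[0,1]$ with $\eta=1$ on
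$\partial B_r$. Let $S$ be either $\{|u|>\lambda\}$ or $\{|u|\geq\lambda\}$. Then
\[
\Le^n(B_1\cap S)\geq\mu_0>0\quad\Rightarrow\quad\Le^n(B_R\cap S)\geq CR^n,
\qquad C=C(n,\mu_0,\lambda,\Lambda)>0.
\]
\end{proposition}

Steps 2--4 prove the proposition. With $\chi_S$ the characteristic function of
$S$, set
\[
f=\chi_S+W(u),\qquad V_r=\Le^n(B_r\cap S),\qquad A_r=\int_{B_r}W(u)\,dx,\qquad
F_r=V_r+A_r=\int_{B_r}f\,dx .
\]
By \eqref{P},
\begin{equation}\label{f}
f\leq1+\Lambda,\qquad |u|^2+W(tu)\leq\Lambda f\quad\text{for }0\leq t\leq1 .
\end{equation}

\medskip
\noindent 2. \underline{The Splitting}

For an integer $k$ with $1\leq k<R-1$, define on $B_{k+1}$
\[
\theta(x)=\frac\pi2(|x|-k)^+,\qquad v=u\sin\theta,\qquad w=u\cos\theta .
\]
In $B_k$ we have $v=0$ and $w=u$. In the shell we use \eqref{ims}, which holds
because the mixed terms in $|\nabla v|^2$ and $|\nabla w|^2$ cancel. Since
$\frac12|\nabla\theta|^2\leq2$ and $W(u)\geq0$, we get
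\[
J_{B_{k+1}}(v)+J_{B_{k+1}}(w)-J_{B_{k+1}}(u)
\leq\int_{B_{k+1}\setminus B_k}\big(2|u|^2+W(v)+W(w)\big)dx .
\]
By \eqref{f} the integrand on the right is at most $2\Lambda f$, and by \eqref{min}
$J_{B_{k+1}}(v)\geq J_{B_{k+1}}(u)$. Hence
\begin{equation}\label{key}
A_k\leq J_{B_{k+1}}(w)\leq2\Lambda\,(F_{k+1}-F_k),
\end{equation}
where the first inequality holds because $w=u$ in $B_k$.

\medskip
\noindent 3. \underline{The Isoperimetric Inequality}

For any ball $B\subset\R^n$, the Sobolev inequality \cite[Section 4.5]{eg} states
that
\begin{equation}\label{sobolev}
\|\phi\|_{L^{n/(n-1)}(B)}\leq c_n\int_B|\nabla\phi|\,dx,\qquad\phi\in W_0^{1,1}(B).
\end{equation}
(For $n=1$ the norm is that of $L^\infty$, and \eqref{sobolev} is the fundamental
theorem of calculus.) Apply it to $\phi=\min\{|w|^2,\lambda^2\}$, which vanishes
on $\partial B_{k+1}$ and equals $\lambda^2$ on $B_k\cap S$. We have
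$\nabla\phi=0$ a.e.\ on $\{|w|\geq\lambda\}$, while on $\{|w|<\lambda\}$
condition \eqref{P} gives
\[
|\nabla\phi|\leq|\nabla w|^2+|w|^2\leq\Lambda\Big(\frac12|\nabla w|^2+W(w)\Big).
\]
Therefore
\begin{equation}\label{iso}
\lambda^2\,V_k^{\frac{n-1}{n}}\leq c_n\Lambda\,J_{B_{k+1}}(w).
\end{equation}

\medskip
\noindent 4. \underline{Conclusion}

Since $F_k\geq V_k\geq\mu_0$, \eqref{key} and \eqref{iso} yield
\begin{equation}\label{rec}
F_k^{\frac{n-1}{n}}=F_k^{-\frac1n}(V_k+A_k)
\leq V_k^{\frac{n-1}{n}}+\mu_0^{-\frac1n}A_k\leq C_1(F_{k+1}-F_k),
\end{equation}
with $C_1=C_1(n,\mu_0,\lambda,\Lambda)$. Let $c=\min\{\mu_0,(2^nC_1)^{-n}\}$. Then
$F_k\geq ck^n$ for all integers $1\leq k<R$. This is true for $k=1$, and by
\eqref{rec} it passes from $k$ to $k+1$:
\[
F_{k+1}\geq ck^n+C_1^{-1}c^{\frac{n-1}{n}}k^{n-1}\geq c\,(k^n+2^nk^{n-1})\geq c\,(k+1)^n .
\]
On the other hand $f\leq1+\Lambda$, so \eqref{key} also gives $A_k\leq C_2k^{n-1}$
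with $C_2=C_2(n,\Lambda)$.

Let $R_0=4\max\{1,C_2/c\}$. If $R\geq R_0$, take for $k$ the largest integer less
than $R-1$. Then $k\geq R/2\geq2C_2/c$, and
\[
V_R\geq F_k-A_k\geq ck^n-C_2k^{n-1}\geq\frac c2\,k^n\geq\frac{c}{2^{n+1}}R^n .
\]
If $1\leq R<R_0$, then $V_R\geq\mu_0\geq\mu_0R_0^{-n}R^n$. This proves
Proposition \ref{prop} and Theorem A. \qed

\medskip
\noindent\underline{Notes}
\begin{enumerate}
\item Since $J_{B_k}(u)\leq J_{B_{k+1}}(w)$, Step 2 contains the energy bound
$J_{B_k}(u)\leq C_2k^{n-1}$, which is a separate lemma in \cite{cc,af}.
\item Condition \eqref{P} requires neither continuity nor radial monotonicity of
$W$. For bounded $\K$, it holds for every bounded $W$ with $W(0)=0$ that is
comparable to $|z|^\alpha$ on $\{0<|z|\leq\lambda\}$, where $0\leq\alpha\leq2$.
\end{enumerate}

\bigskip
\centerline{\underline{\bf PART II}}

\section{Theorem B}\label{secB}
\subsection{Hypotheses and Statement}

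Let $n\geq2$ and write $x=(s,y)\in\R\times\R^{n-1}$. A hat denotes the change of
sign of the first coordinate, and a map $v$ is {\it symmetric} if
$v(\hat x)=\widehat{v(x)}$. For maps of the single variable $s$, a prime denotes
$d/ds$ and $\|\cdot\|$ is the norm of $L^2(\R;\R^m)$.

\begin{description}
\item[(ha)] $W\in C^3(\R^m;[0,\infty))$ and $W(\hat z)=W(z)$. The zeros of $W$ are
two distinct points $a_+$ and $a_-=\hat a_+$, at which $W_{uu}$ is positive definite.

\item[(hb)] $e:\R\to\R^m$ is a symmetric solution of $e''=W_u(e)$ with
$e(\pm\infty)=a_\pm$. It minimizes the action
\[
A(v)=\int_\R\Big(\frac12|v'|^2+W(v)\Big)ds
\]
among bounded symmetric $v\in W^{1,2}_{\rm loc}(\R;\R^m)$ with the same limits. It
is {\it hyperbolic}: for some $\gamma>0$ and all symmetric $z\in W^{1,2}(\R;\R^m)$,
\begin{equation}\label{hyp}
Q(z):=\int_\R\big(|z'|^2+W_{uu}(e)z\cdot z\big)ds\geq\gamma\|z\|^2 .
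\end{equation}

\item[(hc)] $u\in W^{1,2}_{\rm loc}(\R^n;\R^m)$ is symmetric, and
$J_\Omega(u)\leq J_\Omega(u+\psi)$ for every bounded symmetric Lipschitz open set
$\Omega$ and every symmetric $\psi\in W_0^{1,2}(\Omega;\R^m)$. For some $K,\kappa>0$,
\begin{equation}\label{decay}
|u-a_+|+|\nabla u|\leq Ke^{-\kappa s}\qquad\text{for }s\geq0 .
\end{equation}
\end{description}

\begin{theoremB}
Assume {\rm(ha)}, {\rm(hb)} and {\rm(hc)}. There is $\lambda^*>0$, depending only
on $W$ and $e$, with the following property. If $0<\lambda<\lambda^*$, $\mu_0>0$ and
\[
\Le^{n-1}(\B_1(y_0)\cap\{y:\|u(\cdot,y)-e\|\geq\lambda\})\geq\mu_0,
\]
then
\[
\Le^{n-1}(\B_R(y_0)\cap\{y:\|u(\cdot,y)-e\|\geq\lambda\})\geq CR^{n-1}
\qquad\text{for }R\geq1 .
\]
The constant $C>0$ depends only on $n$, $W$, $e$, $\mu_0$, $\lambda$, $K$ and
$\kappa$. The same holds with $>\lambda$ in place of $\geq\lambda$ in both sets.
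\end{theoremB}

\subsection{The Proof of Theorem B}

We take $y_0=0$ and apply Proposition \ref{prop}, in dimension $n-1$, to
\[
H=L^2(\R;\R^m),\qquad U(y)=u(\cdot,y)-e,\qquad \W(z)=A(e+z)-A(e).
\]
Here $\W$ is the {\it effective potential} of \cite{af,af2}.

\medskip
\noindent 1. \underline{The Effective Potential}

The minimum $A(e)$ is finite, and $W$ is comparable to $|z-a_\pm|^2$ near $a_\pm$.
Hence $e'$ is square integrable on $\R$, and so is $e-a_\pm$ on $\{\pm s>0\}$.
In particular $W_u(e)\in L^2$. By \eqref{decay}, $U$ belongs to
$W^{1,2}_{\rm loc}(\R^{n-1};H)$ and takes values in
\[
\K=\{z\in W^{1,2}(\R;\R^m):\ z\text{ symmetric},\ \|z\|_{W^{1,2}}\leq M\},
\]
for some $M=M(e,K,\kappa)$. On $\K$ the function $\W$ is nonnegative by (hb). It
is lower semicontinuous for the norm of $H$, hence Borel, and $\W(0)=0$.

\begin{lemma}\label{lemB}
There is $\lambda^*=\lambda^*(W,e)>0$ such that $\W$ satisfies \eqref{P} on $\K$
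for all $\lambda\leq\lambda^*$, with $\Lambda=\Lambda(W,e,M)$.
\end{lemma}

\begin{proof}
Integrating by parts and using $e''=W_u(e)$, we obtain
\begin{equation}\label{taylor}
\W(z)=\int_\R\Big(\frac12|z'|^2+W(e+z)-W(e)-W_u(e)\cdot z\Big)ds .
\end{equation}
Since $\|z\|_{L^\infty}^2\leq\|z\|\,\|z'\|$, this shows that $\W$ is bounded on
$\K$, which gives the first bound in \eqref{P}. The second bound then follows when
$\W(z)>1$.

Suppose $\W(z)\leq1$. Then
$\|z'\|\leq\|e'+z'\|+\|e'\|\leq L:=2\sqrt{2A(e)+2}$. By \eqref{taylor} and
Taylor's formula there is $\delta=\delta(W,e)>0$ such that
\[
\Big|\W(\zeta)-\frac12Q(\zeta)\Big|\leq\frac\gamma4\|\zeta\|^2\leq\frac14Q(\zeta)
\qquad\text{for }\zeta\in\K,\ \|\zeta\|_{L^\infty}\leq\delta .
\]
Set $\lambda^*=\delta^2/L$. If $\|z\|\leq\lambda^*$, then
$\|z\|_{L^\infty}\leq\delta$. Taking $\zeta=tz$ and $\zeta=z$, we find
\[
\|z\|^2+\W(tz)\leq(\gamma^{-1}+1)\,Q(z)\leq4(\gamma^{-1}+1)\,\W(z).\qedhere
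\]
\end{proof}

\noindent 2. \underline{Minimality on Cylinders}

Let $\eta:\overline{\B_r}\to[0,1]$ be Lipschitz with $\eta=1$ on $\partial\B_r$.
On $\mathcal C=\R\times\B_r$ put $\psi=(\eta-1)(u-e)$, and let
$\xi_l(s)=\min\{1,(l-|s|)^+\}$. The map $\xi_l\psi$ is an admissible perturbation
in (hc) for $\Omega=(-l,l)\times\B_r$, so
$J_{\mathcal C}(u)\leq J_{\mathcal C}(u+\xi_l\psi)$. On $\{\pm s>0\}$ the energy
density of $u+\xi_l\psi$ is bounded, uniformly in $l$, by a multiple of the
integrable function $|\nabla u|^2+|u-a_\pm|^2+|\nabla\psi|^2+|\psi|^2$. Letting
$l\to\infty$, we get
\[
J_{\mathcal C}(e+U)\leq J_{\mathcal C}(e+\eta U).
\]
By Fubini's theorem,
\[
J_{\mathcal C}(e+\eta U)=
\int_{\B_r}\Big(\frac12\|\nabla_y(\eta U)\|^2+\W(\eta U)\Big)dy+A(e)\,\Le^{n-1}(\B_r),
\]
and likewise with $1$ in place of $\eta$. The last term cancels in the comparison,
and what remains is \eqref{min} for the map $U$ and the potential $\W$.

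\medskip
\noindent 3. \underline{Conclusion}

Steps 1 and 2 verify the hypotheses of Proposition \ref{prop} on every ball $\B_R$.
Its conclusion, for the two choices of $S$, is Theorem B. \qed

\end{document}
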